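\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ll}{\mathcal L}
\newcommand{\D}{\mathcal D'}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\lowD}{\underline{D}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\emph{#1: #2.}\ }

\title{A short proof of the equivalence of Eulerian, Lagrangian\\
and broad continuous solutions to a balance law}
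\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alberti, Bianchini and Caravenna proved that a continuous function solves
\[
\partial_t u+\partial_x(f(u))=g,\qquad g\text{ bounded},
\]
in distributions if and only if it is a Lagrangian solution, that it then
conserves every entropy, and that it solves an ODE along all characteristics
when the inflection set of $f$ is negligible. We give a short and elementary
proof, which needs only $f\in C^1$ in place of $f\in C^2$. It uses no $BV$
theory, no comparison principle and no measurable selection.

\medskip\noindent
\emph{Keywords:} balance law, characteristics, entropy equality.\quad
\emph{MSC:} 35L60, 37C10.
\end{abstract}

\tableofcontents

\section{Introduction}

For a smooth function $u$, the balance law
\begin{equation}\label{E:PDE}
\partial_t u(t,x)+\partial_x(f(u(t,x)))=g(t,x)
\end{equation}
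says that $g$ is the derivative of $u$ along the curves $\dot\gamma=f'(u)$.
When $u$ is only continuous and $g$ only bounded, the chain rule is not
available and these curves may merge and split. The equation can then be read
\begin{itemize}
\item in distributions, which is the Eulerian formulation;
\item along one ordered family of characteristics, which is the Lagrangian
formulation;
\item along all characteristics, which is the broad formulation.
\end{itemize}

Dafermos~\cite{Daf} studied continuous solutions with more regular sources.
Bounded sources were treated in~\cite{BCSC} for the quadratic flux, in
connection with intrinsic Lipschitz graphs in the Heisenberg group. For general
$C^2$ fluxes the comparison of the three formulations is due to Alberti,
Bianchini and Caravenna~\cite{ABC1}. Later works~\cite{ABC2,CMP,ACCM} quote
their results, and we know of no other proof in this generality. The
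multidimensional results of~\cite{BBM,Sil} on the absence of dissipation assume
that $g=0$ and that $u$ is already an entropy solution.

The purpose of this paper is to give a direct proof of the theorem
of~\cite{ABC1}. As in that theorem, the sources of the different formulations
share the same bound. Whether they can be represented by the same function is
a separate question, studied in~\cite{ABC2}.

\subsection{Setting and definitions}

\begin{notation}\label{N:basic}
Let $\R^+=(0,\infty)$ and $\Pi=\R^+\times\R$. We fix $f\in C^1(\R)$, a bounded
continuous $u:\Pi\to\R$, an open set $\Omega\subset\Pi$ and a constant $G\ge0$.
We set $\Lambda=\max\{|f'(z)|:|z|\le\|u\|_\infty\}$. For a continuous curve
$\gamma$ we write
\[
u_\gamma(t)=u(t,\gamma(t)),\qquad I_\gamma=\{t:(t,\gamma(t))\in\Omega\}.
\]
\end{notation}

This includes the compactly supported functions of~\cite{ABC1}. A function
which is merely continuous in $\Omega$ fits this setting in each
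$\Omega'\Subset\Omega$, after multiplication by a cutoff equal to $1$ on
$\Omega'$.

\begin{definition}\label{D:char}
A \emph{characteristic} is a function $\gamma\in C^1(\R^+)$ with
$\dot\gamma=f'(u_\gamma)$. It is \emph{$G$-regular} if $u_\gamma$ is
$G$-Lipschitz on every interval contained in $I_\gamma$. A \emph{Lagrangian
parameterization} is a continuous $\chi:\Pi\to\R$ such that each
$\chi(\cdot,y)$ is a characteristic and each $\chi(t,\cdot)$ is nondecreasing
and onto $\R$.
\end{definition}

\begin{definition}
Given $g\in L^\infty(\Omega)$, we call $u$ an \emph{Eulerian solution} if
\eqref{E:PDE} holds in $\D(\Omega)$, and an \emph{iso-entropy solution} if
\begin{equation}\label{E:entropy}
\partial_t\eta(u)+\partial_xq(u)=\eta'(u)g\quad\text{in }\D(\Omega)
\qquad\text{for all $\eta,q\in C^1(\R)$ with $q'=\eta'f'$.}
\end{equation}
Given a bounded Borel function $\gfr:\Omega\to\R$, we call $u$ a \emph{broad
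solution} if
\begin{equation}\label{E:ODE}
\dot u_\gamma(t)=\gfr(t,\gamma(t))\quad\text{in }\D(I_\gamma)
\end{equation}
for every characteristic $\gamma$, and a \emph{Lagrangian solution} if
\eqref{E:ODE} holds for every curve $\gamma=\chi(\cdot,y)$ of some Lagrangian
parameterization.
\end{definition}

\begin{definition}\label{D:N}
The \emph{inflection set} $N$ of $f$ is the closed set of points having no
neighborhood on which $f$ is convex or concave. We denote by \eqref{H} the
assumption
\begin{equation}\tag{H}\label{H}
\Ll^1(N)=0.
\end{equation}
\end{definition}

For $f\in C^2$ one has $N=\clos\{f''>0\}\cap\clos\{f''<0\}$. This is the set
called $N$ in the proof of \cite[Theorem~30]{ABC1}, and it appears in this form
in \cite[\S2]{ABC2}. Those papers identify it with the closure of a set of
inflection points defined pointwise. For fluxes with infinitely many affine
pieces that closure can be smaller than $N$. Appendix~\ref{S:app} shows that
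the hypothesis must then be placed on $N$, since otherwise the theorem fails.

\subsection{Statement of the results}

\subsubsection{Two elementary facts}

\begin{remark}\label{R:compact}
By Peano's theorem a characteristic passes through every point of $\Pi$.
Characteristics are $\Lambda$-Lipschitz. Hence, by Ascoli's theorem, a sequence
of characteristics through points $(t_j,x_j)\to(t,x)\in\Pi$ has a subsequence
converging locally uniformly to a characteristic through $(t,x)$. If all the
terms are $G$-regular, so is the limit.
\end{remark}

The second fact is the balance between two curves, used in this context
in~\cite{Daf}. Integrals in $x$ are oriented.

\begin{lemma}
Let $u$ be an Eulerian solution with $|g|\le G$. Let
$\alpha,\beta\in C^1([\sigma,\tau])$, and suppose that the closed region between
their graphs lies in $\Omega$. Then
\begin{equation}\label{E:balance}
\Big[\int_{\alpha(t)}^{\beta(t)}u\,dx\Big]_{t=\sigma}^{t=\tau}
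+\int_\sigma^\tau\big\{f(u_\beta)-\dot\beta u_\beta
-f(u_\alpha)+\dot\alpha u_\alpha\big\}\,dt
=\int_\sigma^\tau\!\!\int_{\alpha(t)}^{\beta(t)}g\,dx\,dt .
\end{equation}
In particular, for $\alpha=\gamma$ and $\beta=\gamma+\eps$ with $\eps\ne0$ of
either sign,
\begin{gather}
\label{E:strip}
\bigg|\Big[\frac1\eps\int_{\gamma(t)}^{\gamma(t)+\eps}u\,dx\Big]_{t=\sigma}^{t=\tau}
+\frac1\eps\int_\sigma^\tau R_\eps\,dt\bigg|\le G(\tau-\sigma),\\
\notag
R_\eps:=f(u_{\gamma+\eps})-f(u_\gamma)-\dot\gamma\,(u_{\gamma+\eps}-u_\gamma).
\end{gather}
\end{lemma}

\begin{proof}
If $u$, $f(u)$ and $g$ are replaced by their mollifications, \eqref{E:balance}
follows by differentiating the first integral in $t$. On the region, the first
two mollifications converge uniformly and the third converges in $L^1$.
\end{proof}

\subsubsection{The main theorem}

\begin{theorem}[\cite{ABC1}, for $f\in C^2$]\label{T:main}
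The following conditions are equivalent:
\begin{itemize}
\item[(a)] $u$ is an Eulerian solution with $|g|\le G$;
\item[(b)] $u$ is an iso-entropy solution with $|g|\le G$;
\item[(c)] $u$ is a Lagrangian solution with $|\gfr|\le G$;
\item[(d)] a $G$-regular characteristic passes through each point of a dense
subset of $\Omega$.
\end{itemize}
They are implied by the next condition, and under \eqref{H} they are equivalent
to it:
\begin{itemize}
\item[(e)] $u$ is a broad solution with $|\gfr|\le G$.
\end{itemize}
\end{theorem}

The implications (c)$\Rightarrow$(d) and (e)$\Rightarrow$(d) are immediate.
Taking $\eta(z)=z$ gives (b)$\Rightarrow$(a), with the same $g$. Three
implications remain.

\begin{itemize}
\item[\S\ref{S:LE}:] (d)$\Rightarrow$(b). We show that the distance from the
hypograph of $u$ does not increase along two explicit vector fields in $\R^3$,
and we integrate by parts. In~\cite{ABC1} this implication is first proved for
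$BV$ solutions, and $u$ is then approximated through an infinite sequence of
truncations.
\item[\S\ref{S:EB}:] (a)$\Rightarrow$(e) under \eqref{H}. We keep the short
Lipschitz estimate of~\cite{Daf,ABC1}. The source is given by one formula,
which replaces the selection theorems of~\cite{ABC1} and also yields the
Lagrangian source.
\item[\S\ref{S:EL}:] (a)$\Rightarrow$(c). We move the interval
$[\gamma,\gamma+\eps]$ at the Rankine--Hugoniot speed of its two end states.
Then $R_\eps$ vanishes in \eqref{E:strip}, whatever the flux. In~\cite{ABC1}
this implication rests on the other two and on Kruzhkov's comparison principle.
\end{itemize}

\section{Lagrangian solutions conserve every entropy}\label{S:LE}

As in the kinetic formulation~\cite{LPT}, which is applied to continuous
solutions in~\cite{BBM,ACCM}, we work with the hypograph
\[
K=\{(t,x,v)\in\Omega\times\R:\ v\le u(t,x)\}.
\]
The next proof adapts the nearest point argument from the theory of
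flow-invariant sets~\cite{Nag,Bony,Bre}.

\begin{lemma}\label{L:kinetic}
Assume (d). Then for every nonnegative $\psi\in C^1_c(\Omega\times\R)$
\begin{equation}\label{E:kinetic}
\bigg|\int_K\big(\partial_t\psi+f'(v)\partial_x\psi\big)\,dt\,dx\,dv\bigg|
\le G\int_\Omega\psi(t,x,u(t,x))\,dt\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By Remark~\ref{R:compact}, a $G$-regular characteristic passes through every
point of $\Omega$. We may assume $G>0$, since the case $G=0$ follows by letting
$G\downarrow0$. Fix one of the two signs and set, for $p=(t,x,v)$,
\[
Z(p)=(\pm1,\pm f'(v),-G),\qquad
\Phi(p)=(t,\,Gx\pm f(v),\,v),\qquad
d(p)=\dist(\Phi(p),\Phi(K)).
\]
The map $\Phi$ is a $C^1$ diffeomorphism of $\R^3$, and it turns $Z$ into a
constant field:
\begin{equation}\label{E:straight}
D\Phi(p)Z(p)=(\pm1,0,-G)\qquad\text{for all }p.
\end{equation}
The function $d$ is locally Lipschitz, and in $\Omega\times\R$ it vanishes
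exactly on $K$. Let $\delta>0$ be smaller than the distance from
$\Phi(\spt\psi)$ to the complement of $\Phi(\Omega\times\R)$.

\step{1}{The distance does not increase along $Z$}
Let $p\in\spt\psi$ with $0<d(p)<\delta$. By the choice of $\delta$, we have
$d(p)=|\Phi(p)-\Phi(\bar p)|$ for some $\bar p=(\bar t,\bar x,\bar v)\in K$.
This point cannot be interior to $K$, so $\bar v=u(\bar t,\bar x)$. If $\gamma$
is a $G$-regular characteristic through $(\bar t,\bar x)$, then
\[
\zeta(s):=(\bar t\pm s,\ \gamma(\bar t\pm s),\ \bar v-Gs)\in K
\quad\text{for small $s\ge0$},\qquad \dot\zeta(0)=Z(\bar p).
\]
By \eqref{E:straight} the curves $\Phi(p+sZ(p))$ and $\Phi(\zeta(s))$ have the
same velocity at $s=0$. Therefore
\[
d(p+sZ(p))\le|\Phi(p+sZ(p))-\Phi(\zeta(s))|=d(p)+o(s)
\qquad\text{as }s\downarrow0.
\]
Thus $Z\cdot\nabla d\le0$ a.e.\ in $\spt\psi\cap\{0<d<\delta\}$.

\step{2}{Integration by parts}
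By Step 1 the locally Lipschitz function $\kappa_\delta=(1-d/\delta)^+$
satisfies $Z\cdot\nabla\kappa_\delta\ge0$ a.e.\ in $\spt\psi$. No component of
$Z$ depends on the corresponding variable, so
\[
\int\kappa_\delta\,Z\cdot\nabla\psi=-\int\psi\,Z\cdot\nabla\kappa_\delta\le0 .
\]
Letting $\delta\downarrow0$ gives $\int_KZ\cdot\nabla\psi\le0$. Since
$\int_K\partial_v\psi=\int_\Omega\psi(t,x,u)$, the two choices of sign
give~\eqref{E:kinetic}.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(b)]
For $h\in C(\R)$ let $E_h=\partial_t\eta(u)+\partial_xq(u)\in\D(\Omega)$, where
$\eta'=h$ and $q'=hf'$. This distribution depends linearly and continuously on
the restriction of $h$ to $[-\|u\|_\infty,\|u\|_\infty]$, in the uniform norm.
For nonnegative $h\in C^1_c(\R)$, the choice $\psi=\varphi(t,x)h(v)$ in
\eqref{E:kinetic} gives
\[
-Gh(u)\le E_h\le Gh(u)\qquad\text{in }\D(\Omega).
\]
By approximation this holds for all continuous $h\ge0$. Writing $h=h^+-h^-$, we
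find that for every $h\in C(\R)$ the distribution $E_h$ is a function, and
$|E_h|\le G|h(u)|$ a.e.

Set $g=E_1$, so that $|g|\le G$. Apply the last bound to $h-c$ for all
$c\in\mathbb Q$. Outside a single null set,
\[
|E_h-cg|\le G\,|h(u)-c|\qquad\text{for all }c\in\mathbb Q .
\]
At each such point let $c\to h(u(t,x))$. We obtain $E_h=h(u)g$, which
is~\eqref{E:entropy}.
\end{proof}

\section{Eulerian solutions are broad when the inflection set is null}
\label{S:EB}

\subsection{All characteristics are regular}

The argument of this subsection is that of \cite[Theorem~30]{ABC1}, which builds
on~\cite{Daf}.

\begin{lemma}\label{L:lip}
If (a) and \eqref{H} hold, every characteristic $\gamma$ is $G$-regular.
\end{lemma}

\begin{proof}
Let $t_0\in I_\gamma$ with $u_\gamma(t_0)\notin N$. Near $u_\gamma(t_0)$ the
flux is convex or concave, and $\dot\gamma=f'(u_\gamma)$. Hence either
$R_\eps(t)\ge0$ for all small $|t-t_0|$ and $|\eps|$, or $R_\eps(t)\le0$ for all
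of them. In both cases $R_\eps/\eps$ has one sign for $\eps>0$ and the opposite
sign for $\eps<0$. Letting $\eps\to0$ in \eqref{E:strip} from the two sides
shows that $u_\gamma$ is $G$-Lipschitz near $t_0$.

Now let $[\sigma,\tau]\subset I_\gamma$, and let $J_k$ be the components of the
open set $(\sigma,\tau)\setminus u_\gamma^{-1}(N)$. The function $u_\gamma$ is
$G$-Lipschitz on each $J_k$. Every value strictly between $u_\gamma(\sigma)$ and
$u_\gamma(\tau)$ lies in $N$ or in some $u_\gamma(J_k)$, so
\[
|u_\gamma(\tau)-u_\gamma(\sigma)|
\le\Ll^1(N)+\sum_k\Ll^1(u_\gamma(J_k))\le G(\tau-\sigma).\qedhere
\]
\end{proof}

\subsection{A formula for the source}

Let $\Gamma$ be a family of $G$-regular characteristics which is closed under
locally uniform convergence and whose graphs cover $\Omega$. Write
\[
Q_\beta(s,t)=\frac{u_\beta(s)-u_\beta(t)}{s-t},\qquad
\lowD u_\beta(t)=\liminf_{s\to t}Q_\beta(s,t),
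\]
where $s$ tends to $t$ from both sides. Define $\gfr_\Gamma:\Omega\to[-G,G]$ by
\begin{equation}\label{E:source}
\gfr_\Gamma(t,x)=\sup\big\{\lowD u_\beta(t):\ \beta\in\Gamma,\ \beta(t)=x\big\}.
\end{equation}
The following lemma does not use \eqref{H}. Its second step is the crossing
argument of \cite[\S3.2.3 and \S A.2]{ABC1}, which extend constructions
of~\cite{BCSC}.

\begin{lemma}\label{L:source}
The function $\gfr_\Gamma$ is Borel. For $\gamma\in\Gamma$, consider the times
$t\in I_\gamma$ at which $\dot u_\gamma(t)$ exists and the following holds:
\begin{itemize}
\item[$(*)$] if $\beta\in\Gamma$, $\beta(t)=\gamma(t)$ and
$\lowD u_\beta(t)>\dot u_\gamma(t)$, then either $\beta\ge\gamma$ in a
neighborhood of $t$, or $\beta\le\gamma$ in a neighborhood of $t$.
\end{itemize}
At all but countably many of these times,
$\gfr_\Gamma(t,\gamma(t))=\dot u_\gamma(t)$.
\end{lemma}

\begin{proof}
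\step{1}{Measurability}
Let $S_{r,n}$ be the set of $(t,x)\in\Omega$ for which some $\beta\in\Gamma$
satisfies $\beta(t)=x$ and $Q_\beta(s,t)\ge r$ for all $s\in\R^+$ with
$0<|s-t|<1/n$. It is closed in $\Omega$ by Remark~\ref{R:compact}. The set
$\{\gfr_\Gamma>c\}$ is the union of the $S_{r,n}$ over $n\in\mathbb N$ and
rational $r>c$, so it is Borel.

\step{2}{Exceptional times}
The choice $\beta=\gamma$ shows that
$\gfr_\Gamma(t,\gamma(t))\ge\dot u_\gamma(t)$. Suppose that the inequality is
strict and that $(*)$ holds. Then there are $\beta\in\Gamma$ with
$\beta(t)=\gamma(t)$, a sign $\pm$, a rational $r$ and $n\in\mathbb N$ such that
\[
\pm(\beta(s)-\gamma(s))\ge0,\qquad Q_\gamma(s,t)<r<Q_\beta(s,t)
\qquad\text{for }0<|s-t|<1/n .
\]
It is enough to show that two such times $t_1<t_2$ with the same $(\pm,r,n)$ are
at least $1/n$ apart. Suppose they are closer, and let $\beta_1,\beta_2$ be the
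corresponding curves. The function $\pm(\beta_1-\beta_2)$ is nonpositive at
$t_1$ and nonnegative at $t_2$, so $\beta_1(s)=\beta_2(s)$ for some
$s\in[t_1,t_2]$. Then
\[
u_\gamma(t_2)-u_\gamma(t_1)
=\big[u_{\beta_2}(t_2)-u_{\beta_2}(s)\big]
+\big[u_{\beta_1}(s)-u_{\beta_1}(t_1)\big]\ge r(t_2-t_1),
\]
which contradicts $Q_\gamma(t_2,t_1)<r$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(e) under \eqref{H}]
By Lemma~\ref{L:lip} we may take for $\Gamma$ the family of all
characteristics. Set $\gfr=\gfr_\Gamma$ where $u\notin N$, and $\gfr=0$ where
$u\in N$. Fix a characteristic $\gamma$. Since $u_\gamma$ is locally Lipschitz in
$I_\gamma$, it suffices to check \eqref{E:ODE} almost everywhere.

The derivative of a Lipschitz function of one variable vanishes a.e.\ on the
preimage of a null set, by the area formula. This settles the times at which
$u_\gamma\in N$.

By Lemma~\ref{L:source}, it remains to verify $(*)$ when $u_\gamma(t)\notin N$.
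For $\beta$ as in $(*)$ and $s$ near $t$, the difference
$u_\beta(s)-u_\gamma(s)$ has the sign of $s-t$. As $f'$ is monotone near
$u_\gamma(t)$, the function $\dot\beta-\dot\gamma=f'(u_\beta)-f'(u_\gamma)$ is
nonnegative on one side of $t$ and nonpositive on the other. So $\beta-\gamma$
has a local extremum at $t$, where it vanishes. This is $(*)$.
\end{proof}

\section{Eulerian solutions are Lagrangian for every flux}\label{S:EL}

We no longer assume \eqref{H}.

\begin{lemma}\label{L:param}
If (a) holds, there is a Lagrangian parameterization whose curves are all
$G$-regular.
\end{lemma}

\begin{proof}
\step{1}{Approximate characteristics}
For $0<\eps<1$ define the continuous function
\[
a_\eps(t,x)=\int_0^1f'\big((1-s)u(t,x)+s\,u(t,x+\eps)\big)\,ds,
\]
so that
$f(u(t,x+\eps))-f(u(t,x))=a_\eps(t,x)\,[u(t,x+\eps)-u(t,x)]$. Using a partition
of unity, choose $b_\eps\in C^\infty(\Pi)$ with $|b_\eps-a_\eps|\le\eps^2$. Then
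$|b_\eps|\le L:=\Lambda+1$, and $b_\eps\to f'(u)$ locally uniformly as
$\eps\downarrow0$. Along any solution of $\dot\gamma=b_\eps(t,\gamma)$ we have
\begin{equation}\label{E:small}
|R_\eps|=|(a_\eps-b_\eps)(u_{\gamma+\eps}-u_\gamma)|\le2\|u\|_\infty\,\eps^2 .
\end{equation}

\step{2}{Labels}
Since $b_\eps$ is smooth and bounded, these solutions are defined on $\R^+$, are
strictly ordered, and depend continuously on $\gamma(1)$. As in
\cite[\S A.1]{ABC1}, we label each curve by a weighted mean of its values:
\[
y=\int_0^\infty e^{-s}\gamma(s)\,ds,\qquad\text{so that}\qquad
|\gamma(t)-y|\le L(1+t).
\]
The map $\gamma(1)\mapsto y$ is thus a continuous increasing bijection of $\R$.
Let $\chi_\eps(\cdot,y)$ be the solution with label $y$. For $0<h\le1$, the
function $\Delta=\chi_\eps(\cdot,y+h^2)-\chi_\eps(\cdot,y)$ is positive and
$2L$-Lipschitz. Hence
\[
h^2=\int_0^\infty e^{-s}\Delta(s)\,ds
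\ge e^{-t-1}\int_t^{t+h}\Delta(s)\,ds\ge e^{-t-1}h\,(\Delta(t)-Lh),
\]
that is, $\Delta(t)\le(e^{t+1}+L)h$. The functions $\chi_\eps$ are therefore
locally equibounded and equicontinuous in $(t,y)$.

\step{3}{Passage to the limit}
Along a sequence $\eps\downarrow0$ they converge locally uniformly to a
continuous $\chi$. Each $\chi(t,\cdot)$ is nondecreasing, and it is onto because
$|\chi(t,y)-y|\le L(1+t)$. Each $\gamma=\chi(\cdot,y)$ is a characteristic, as
one sees from the integral form of the ODE. If $[\sigma,\tau]\subset I_\gamma$,
then \eqref{E:strip} applies to $\chi_\eps(\cdot,y)$ for small $\eps$ in the
sequence. By \eqref{E:small} and the continuity of $u$, its limit is
$|u_\gamma(\tau)-u_\gamma(\sigma)|\le G(\tau-\sigma)$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
Let $\chi$ be any Lagrangian parameterization with $G$-regular curves, for
instance that of Lemma~\ref{L:param}, and set
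$\Gamma=\{\chi(\cdot,y):y\in\R\}$. This family is closed: if $\chi(\cdot,y_j)$
converges, then $y_j$ is bounded, because $\chi(1,\cdot)$ is monotone and onto.
Any two curves of $\Gamma$ are ordered, so $(*)$ always holds. By
Lemma~\ref{L:source}, \eqref{E:ODE} holds with $\gfr=\gfr_\Gamma$ for every
$\gamma\in\Gamma$.
\end{proof}

The proof of Theorem~\ref{T:main} is complete. Uniqueness for the Cauchy
problem is deduced in~\cite{ABC1} from (b) and Kruzhkov's theorem. It also
follows directly from \eqref{E:balance}, if one uses a divided difference of $f$
as the speed. This device, which underlies Step~1 above too, is classical in
uniqueness proofs~\cite{Ole}.

\begin{corollary}
Let $u,\tilde u$ be bounded and continuous on $[0,\infty)\times\R$ and equal at
$t=0$. If they are Eulerian solutions in $\Pi$ with the same source, then
$u=\tilde u$.
\end{corollary}

\begin{proof}
Let $a=\int_0^1f'((1-s)u+s\tilde u)\,ds$. Let $\alpha,\beta$ solve
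$\dot\gamma=a(t,\gamma)$, with arbitrary values at a time $\tau>0$. Subtracting
the identities \eqref{E:balance} for $u$ and $\tilde u$ shows that
$\int_{\alpha(t)}^{\beta(t)}(u-\tilde u)\,dx$ is constant, and it tends to $0$
as $t\downarrow0$. So $(u-\tilde u)(\tau,\cdot)$ has zero integral on every
interval.
\end{proof}

\appendix
\section{The meaning of the assumption on inflections}\label{S:app}

This appendix is not used in the proof of Theorem~\ref{T:main}. In
\cite[Definition~15]{ABC1}, the set $\mathrm{Infl}(f)$ consists of the points
$z^*$ with $f''(z^*)=0$ at which $f(z)-f'(z^*)z$ has no local extremum. Clearly
$\clos\mathrm{Infl}(f)\subset N$. We show that $N$ cannot be replaced in
\eqref{H} by this smaller set.

\begin{lemma}
There are $f\in C^2(\R)$ with $\mathrm{Infl}(f)=\emptyset$ and a bounded
continuous Eulerian solution in $\Pi$ which is not Lipschitz along one of its
characteristics.
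\end{lemma}

\begin{proof}
\step{1}{One cell}
Take a nonzero $B\ge0$ in $C_c^\infty((1/2,1))$ which is convex or concave near
each point, for example a slightly mollified tent function. Set
\[
F(v)=\sum_{k\ge1}8^{-k}\big[B(2^kv)+B(2^k(1-v))\big],\qquad
P(v)=\int_0^v(F')^+ .
\]
Then $F\in C^2(\R)$ vanishes outside $(0,1)$. For $v\in[0,1]$ and
$m=\min\{v,1-v\}$ we have, with a constant $c>0$,
\[
0\le F\le cm^3,\quad|F'|\le cm^2,\quad
P(v)\ge v^3/c,\quad P(1)-P(v)\ge(1-v)^3/c .
\]
The last two bounds hold because $[0,v]$ and $[v,1]$ each contain a whole bump
of comparable length. For $M$ large, $X=F+MP$ and $A=X(1)$ therefore satisfy
\[
v^3\le X(v)\le A-(1-v)^3\qquad\text{on }[0,1].
\]
Let $V:[0,T]\to[0,1]$ be the inverse of
$v\mapsto\int_0^v(1+M\mathbf 1_{\{F'>0\}})$, extended to $\R$ by the constants
$0$ and $1$. It is $1$-Lipschitz, and $X(V(t))=\int_0^tF'(V)$. On
$\R\times[0,A]$ define
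\[
w(t,x)=\max\big\{\min\{V(t),x^{1/3}\},\ 1-(A-x)^{1/3}\big\}\in[0,1].
\]
The bounds above give
\[
w(t,0)=0,\quad w(t,A)=1,\quad w(t,X(V(t)))=V(t),\quad
|\partial_tw|\le1,\quad|\partial_xF(w)|\le c .
\]

\step{2}{The flux and the solution}
Let $C\subset[0,1]$ be a Cantor set of positive measure containing $0$ and $1$,
with gaps $(z_n,z_n+\ell_n)$. Define
\[
f(v)=\sum_n\ell_n^3F\Big(\frac{v-z_n}{\ell_n}\Big),\qquad
t_n=T\sum_{z_k<z_n}\ell_k,\qquad x_n=A\sum_{z_k<z_n}\ell_k^3 .
\]
The series for $f$ converges in $C^2$. Every point of $C$ is a minimum point of
$f$, and near every other point $f$ is convex or concave. Thus
$\mathrm{Infl}(f)=\emptyset$.

The intervals $[x_n,x_n+A\ell_n^3]$ are ordered like the gaps and fill almost
all of $[0,A\sum\ell_n^3]$. On the corresponding strips set
\[
u(t,x)=z_n+\ell_n\,w\Big(\frac{t-t_n}{\ell_n},\frac{x-x_n}{\ell_n^3}\Big).
\]
Elsewhere set $u(t,x)=\sup\{z_n+\ell_n:x_n<x\}\in C$, with $\sup\emptyset=0$.
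Since the gaps are dense in $[0,1]$, the function $u$ is continuous. It is
$1$-Lipschitz in $t$. The function $f(u)$ is $c$-Lipschitz in $x$ on each strip
and vanishes off their interiors, so it is $c$-Lipschitz in $x$ everywhere.
Hence $u$ is an Eulerian solution with $|g|\le1+c$.

\step{3}{The characteristic}
The intervals $J_n=[t_n,t_n+T\ell_n]$ are also ordered like the gaps, and they
fill almost all of $J=[0,T\sum\ell_n]$. Let $U:[0,\infty)\to[0,1]$ be the
continuous nondecreasing function equal to $z_n+\ell_nV((t-t_n)/\ell_n)$ on each
$J_n$, and let $\gamma(t)=\int_0^tf'(U)$. On $J_n$ one computes
\[
\gamma(t)=x_n+\ell_n^3X\big(V((t-t_n)/\ell_n)\big),\qquad\text{hence}\qquad
u_\gamma(t)=U(t).
\]
The last equality extends to $J$ by continuity, and both sides equal $1$ at
later times. So $\gamma$ is a characteristic. But $U$ maps the null set
$J\setminus\bigcup_n\operatorname{int}J_n$ onto $C$, and therefore it is not
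Lipschitz.
\end{proof}

\section*{Nomenclature}
\begin{tabular}{ll}
$\Pi$, $\Omega$, $\Lambda$ & Half plane, open subset, bound on the speed,
Notation~\ref{N:basic}\\
$u_\gamma$, $I_\gamma$ & Values of $u$ along $\gamma$, times spent in $\Omega$,
Notation~\ref{N:basic}\\
$\chi$ & Lagrangian parameterization, Definition~\ref{D:char}\\
$g$, $\gfr$, $G$ & Eulerian source, pointwise Borel source, their bound\\
$N$ & Inflection set of $f$, Definition~\ref{D:N}\\
$\gfr_\Gamma$ & Source of a family of characteristics,
equation~\eqref{E:source}
\end{tabular}

\end{document}
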